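\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lowerrestated}{Theorem~\ref{thm:lower}}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\mast}{mast}
\DeclareMathOperator{\rev}{rev}

\title{On the Maximum Agreement Subtree Exponent for Balanced Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every sufficiently large power of two $n$, there are two balanced rooted binary trees on the same $n$ labelled leaves whose maximum agreement subtree (MAST) has fewer than $n^{0.358}$ leaves. The previous best construction had a MAST of order $(n/\log n)^{1/2}$. Our trees are built from covering codes. We also prove that every such pair of trees has a MAST with at least $n^{0.271}$ leaves, where the previous bound was $n^{0.17}$.
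\end{abstract}

\section{Introduction}

Two phylogenetic trees for the same species may conflict, and yet describe the same history once some of the species are discarded. A maximum agreement subtree (MAST), a notion due to Finden and Gordon~\cite{finden}, is what remains after discarding as few as possible. For two binary trees it can be found in polynomial time~\cite{steelwarnow}. This paper concerns the extremal question of how small it can be.

For unrooted binary trees of arbitrary shape on $n$ leaves, the answer is $\Theta(\log n)$. This was proved by Markin~\cite{markin}, following work of Steel and Sz\'ekely~\cite{steelszekely} and Martin and Thatte~\cite{martin}. Random trees agree on much more. Two random labellings of one rooted tree have a MAST of expected size $\Theta(n^{1/2})$~\cite{misra}, while for two independent uniform trees the size is typically below $n^{1/2-\delta}$ for some $\delta>0$~\cite{budzinski}. For balanced trees, Martin and Thatte~\cite{martin} proved that a polynomial number of leaves is guaranteed under every labelling, and conjectured that $n^{1/2}$ leaves are guaranteed. Bordewich, Linz, Owen, St.~John, Semple, and Wicke~\cite{bordewich} refuted this. For infinitely many $n$, they found balanced trees with a MAST of order $(n/\log n)^{1/2}$, and they also raised the lower bound to $n^{0.17}$. To our knowledge, these are the best bounds in the literature. We improve the exponent in both.

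Some definitions are needed for the statements. A {\it phylogenetic $X$-tree} is here a rooted tree in which each non-leaf vertex has two children and whose leaves are bijectively labelled by $X$. It is {\it balanced} if all leaves have the same depth $h$, so that $|X|=2^h$. For $Y\subseteq X$, the {\it restriction} $\cT|Y$ of such a tree $\cT$ is formed by taking the smallest subtree containing $Y$ and suppressing vertices with one child. We call $Y$ an {\it agreement set} of $\cS$ and $\cT$ if $\cS|Y$ and $\cT|Y$ are isomorphic as rooted leaf-labelled trees. The largest size of an agreement set is $\mast(\cS,\cT)$.

Our first main result shows that the conjecture of Martin and Thatte fails by a power of $n$.

\begin{theorem}\label{thm:upper}
For every sufficiently large power of two $n$, there are balanced phylogenetic $X$-trees $\cS$ and $\cT$ with $|X|=n$ and $\mast(\cS,\cT)<n^{0.358}$.
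\end{theorem}

\noindent Our second main result limits how far any construction can go.

\begin{theorem}\label{thm:lower}
All balanced phylogenetic $X$-trees $\cS$ and $\cT$ with $|X|=n$ satisfy $\mast(\cS,\cT)\ge n^{0.271}$.
\end{theorem}

Let $M(n)$ be the minimum of $\mast(\cS,\cT)$ over balanced pairs on $n$ leaves. A substitution argument (Lemma~\ref{lem:limit}) shows that $M(n)=n^{\beta+o(1)}$ for a constant $\beta$, and our proofs give
$$0.271<\beta<0.358.$$
For comparison, applying substitution to the $2048$-leaf example of~\cite{bordewich}, whose MAST has $32$ leaves, gives only $\beta\le 5/11\approx 0.455$. The exact value of $\beta$ remains open.

Section~\ref{sec:notation} sets up the notation and Section~\ref{sec:construction} describes the trees. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Notation and Preliminaries}\label{sec:notation}

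Logarithms are to base $2$.

\paragraph{Words and trees.} All words are over $\{0,1\}$. We write $|u|$ for the length of a word $u$, $\rev(u)$ for its reversal, $uv$ for concatenation, and $\oplus$ for letterwise addition modulo $2$. A bijection $s:X\to\{0,1\}^h$ defines a balanced phylogenetic $X$-tree. Its vertices are the words of length at most $h$, the children of $u$ are $u0$ and $u1$, and the leaf $s(x)$ has label $x$. We call $s(x)$ the {\it address} of $x$. Every balanced phylogenetic tree arises in this way.

\paragraph{Pairs of vertices.} Let $\cS$ and $\cT$ be balanced phylogenetic $X$-trees. A {\it pair} $(u,v)$ consists of a vertex $u$ of $\cS$ and a vertex $v$ of $\cT$. Let $X(u,v)$ be the set of labels whose address in $\cS$ begins with $u$ and whose address in $\cT$ begins with $v$. Let $f(u,v)$ be the largest size of an agreement set contained in $X(u,v)$, with $f(u,v)=0$ if $X(u,v)$ is empty. At the pair of roots, $f$ equals $\mast(\cS,\cT)$.

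\paragraph{Maximum agreement subtrees.} If neither $u$ nor $v$ is a leaf, the recurrence of Steel and Warnow~\cite{steelwarnow} states that
\begin{align}\label{eq:rec}
f(u,v)=\max\big\{&f(u0,v0)+f(u1,v1),\ f(u0,v1)+f(u1,v0),\nonumber\\
&f(u0,v),\ f(u1,v),\ f(u,v0),\ f(u,v1)\big\}.
\end{align}
Subsets of agreement sets are agreement sets, so
\begin{equation}\label{eq:cover}
X(u,v)\subseteq\bigcup_l X(u_l,v_l)\quad\text{implies}\quad f(u,v)\le\sum_l f(u_l,v_l).
\end{equation}
Applying (\ref{eq:cover}) to the last four terms of (\ref{eq:rec}) gives
\begin{equation}\label{eq:double}
f(u,v)\le 2\max\{f(u0,v0),\,f(u0,v1),\,f(u1,v0),\,f(u1,v1)\}.
\end{equation}

\section{The Construction}\label{sec:construction}

The trees in~\cite{bordewich} are made by partitioning balanced subtrees into caterpillars, each of which appears reversed in the other tree. We borrow both the partitioning and the reversal. A Hamming ball of radius one is the address set of a caterpillar, and we use instead subsets of balls whose radius is proportional to their length. In addition, the two trees take turns, so that the ball used by one tree is selected by information that the other tree has already revealed.

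Put $\varepsilon=0.0751$. By Lemma~\ref{lem:code} below, we can fix a positive integer $b$ and maps
$$\gamma:\{0,1\}^{8b}\to\{0,1\}^{13b},\qquad \eta:\{0,1\}^{5b}\to\{0,1\}^{13b}$$
such that $(c,e)\mapsto\gamma(c)\oplus\eta(e)$ is a bijection onto $\{0,1\}^{13b}$ and each $\eta(e)$ has at most $13\varepsilon b$ ones. Let $N$ be a positive multiple of $8b$. Extend $\gamma$ to words $c$ of length $8N$, and $\eta$ to words $e$ of length $5N$, by applying them to consecutive blocks. Then $\gamma(c)\oplus\eta(e)$ has length $13N$, and the following hold.
\begin{enumerate}[(P1)]
\item The first $i$ letters of $\gamma(c)\oplus\eta(e)$ determine the first $8b\lfloor i/(13b)\rfloor$ letters of $c$ and the first $5b\lfloor i/(13b)\rfloor$ letters of $e$. In particular, the whole word determines $c$ and $e$.
\item Among any $l$ consecutive places, $\gamma(c)\oplus\eta(e)$ differs from $\gamma(c)$ in at most $\varepsilon l+2b$.
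\end{enumerate}
For (P2), note that the $l$ places meet at most $l/(13b)+2$ blocks and that $26\varepsilon<2$.

Let $K\ge4$ be even. The label set $X$ consists of all sequences
$$x=(e_1,a_1,e_2,a_2,\ldots,e_K,a_K),\qquad e_k\in\{0,1\}^{5N},\quad a_k\in\{0,1\}^{3N},$$
so $|X|=2^{8NK}$. With subscripts taken modulo $K$, put
$$c_k=\rev(e_{k-1})\,a_{k-2}\qquad\text{and}\qquad L_k=\gamma(c_k)\oplus\eta(e_k).$$
The addresses of $x$ in $\cS$ and $\cT$ are the concatenations of the rows of the following table.
\begin{center}
\begin{tabular}{c|ccccccc}
stage & $1$ & $2$ & $3$ & $4$ & $\cdots$ & $K-1$ & $K$\\ \hline
$\cS$ & $L_1$ & $a_2$ & $L_3$ & $a_4$ & $\cdots$ & $L_{K-1}$ & $a_K$\\
$\cT$ & $a_1$ & $L_2$ & $a_3$ & $L_4$ & $\cdots$ & $a_{K-1}$ & $L_K$
\end{tabular}
\end{center}
Both addresses have length $8NK$. Since $L_k$ determines $e_k$, $e_{k-1}$, and $a_{k-2}$, either address determines $x$. Hence both address maps are bijections onto $\{0,1\}^{8NK}$, and $\cS$ and $\cT$ are balanced phylogenetic $X$-trees.

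\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Lemma~\ref{lem:limit} reduces the theorem to finding one good pair of trees, and Lemma~\ref{lem:code} supplies $\gamma$ and $\eta$. Lemmas~\ref{lem:unfold} and~\ref{lem:exit} analyse a single stage, and Theorem~\ref{thm:construction} combines the stages.

\begin{lemma}\label{lem:limit}
The limit $\beta=\lim_{h\to\infty}\frac1h\log M(2^h)$ exists and equals $\inf_{h\ge1}\frac1h\log M(2^h)$.
\end{lemma}

\begin{proof}
For $i\in\{1,2\}$, let $\cS_i$ and $\cT_i$ be balanced phylogenetic $X_i$-trees attaining $M(2^{h_i})$. Define two balanced trees on $X_1\times X_2$ by concatenating the addresses in $\cS_1$ and $\cS_2$, and those in $\cT_1$ and $\cT_2$. Let $Y$ be an agreement set of the new trees. For each $x_1\in X_1$, the fibre $\{x_2:(x_1,x_2)\in Y\}$ is an agreement set of $\cS_2$ and $\cT_2$. Keeping one element of $Y$ from each non-empty fibre shows that the projection of $Y$ to $X_1$ is an agreement set of $\cS_1$ and $\cT_1$. Thus $M(2^{h_1+h_2})\le M(2^{h_1})M(2^{h_2})$, and Fekete's lemma on subadditive sequences applies.
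\end{proof}

The next lemma is a case of the classical fact that linear codes asymptotically meet the sphere-covering bound~\cite{cohen,covering}. We include the standard greedy proof.

\begin{lemma}\label{lem:code}
For all sufficiently large $b$, there are maps $\gamma:\{0,1\}^{8b}\to\{0,1\}^{13b}$ and $\eta:\{0,1\}^{5b}\to\{0,1\}^{13b}$ such that $(c,e)\mapsto\gamma(c)\oplus\eta(e)$ is a bijection and each $\eta(e)$ has at most $13\varepsilon b$ ones.
\end{lemma}

\begin{proof}
The number $V$ of words of length $13b$ with at most $13\varepsilon b$ ones is $2^{13b(H(\varepsilon)+o(1))}$, where $H$ is the binary entropy function. As $H(\varepsilon)=0.38467\ldots>5/13=0.38461\ldots$, we have $V\ge13b\cdot2^{5b}$ for large $b$.

For a subspace $C$ of $\mathbb F_2^{13b}$, let $U(C)$ be the set of words at Hamming distance more than $13\varepsilon b$ from $C$. Adjoining a vector $z$ to $C$ replaces $U(C)$ by $U(C)\cap(U(C)\oplus z)$. Averaged over all $z$, the density of this set is the square of the density of $U(C)$. Starting from $\{0\}$ and making the best choice $8b$ times, we reach a subspace $C$ of dimension at most $8b$ for which $U(C)$ has density at most
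$$(1-V2^{-13b})^{2^{8b}}\le\exp(-V2^{-5b})\le\exp(-13b)<2^{-13b}.$$
So $U(C)$ is empty. Enlarge $C$ to have dimension exactly $8b$. Each of its $2^{5b}$ cosets contains a word with at most $13\varepsilon b$ ones. Let $\gamma$ list the elements of $C$, and let $\eta$ list one such word from each coset.
\end{proof}

For the rest of this section, $\cS$ and $\cT$ are the trees of Section~\ref{sec:construction}. The tree whose addresses contain $L_k$ is said to {\it lead} stage $k$. In each tree, stage $k$ {\it starts} at the depth equal to the total length of the first $k-1$ entries in its row of the table. A pair has {\it position $(i,j)$ in stage $k$} if its vertex in the leading tree lies $i$ levels below the start of stage $k$ in that tree, and its other vertex lies $j$ levels below the start of stage $k$ in the other tree. Here $i,j\ge0$, and the vertices are allowed to lie in later stages. Let $m_k(i,j)$ be the maximum of $f$ over these pairs. The lead alternates, so
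\begin{equation}\label{eq:shift}
m_k(13N+j,\,3N+i)=m_{k+1}(i,j).
\end{equation}
Put
$$\Omega=\{(i,j)\in\mathbb Z^2:\ 0\le i<13N,\ \ j\ge0,\ \ 5i+8j<89N\}.$$
An {\it exit} is a point outside $\Omega$ obtained from a point of $\Omega$ by adding $(1,0)$, $(0,1)$, or $(1,1)$. All exits and all points of $\Omega$ satisfy $i\le13N$ and $j\le89N/8$. Hence there are at most $200N^2$ exits. Also, since two consecutive stages occupy $16N$ levels in each tree, all these points are positions of pairs of non-leaf vertices in every stage $k\le K-1$.

\begin{lemma}\label{lem:unfold}
Let $3\le k\le K-2$ and $(i,j)\in\Omega$. Then
$$m_k(i,j)\le\sum_{(i',j')}m_k(i',j')\cdot\inf_{0<z\le1}z^{-\varepsilon(i'-i)-2b}(1+z)^{j'-j},$$
where the sum is over the exits with $i'\ge i$ and $j'\ge j$.
\end{lemma}

\begin{proof}
Let $(u,v)$ have position $(i,j)$ in stage $k$, with $X(u,v)$ non-empty. Between them, the words $u$ and $v$ contain $L_{k-1}$ and $a_{k-2}$. So, by (P1), all labels in $X(u,v)$ have the same word $c_k$.

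We build an auxiliary rooted tree whose nodes are pairs, beginning with $(u,v)$. At a node whose position is in $\Omega$, choose a term attaining the maximum in (\ref{eq:rec}), and take as children those pairs in this term on which $f$ is positive. A node whose position is an exit is {\it terminal}, and has no children. Then $f(u,v)$ is the sum of $f$ over the terminal nodes. It remains to count the terminal nodes at a given exit $(i',j')$.

At a node with two children, the two children append different letters to the vertex in the leading tree. This letter is part of $L_k$, because the node has position in $\Omega$. Hence exactly one child disagrees with $\gamma(c_k)$ in that place. Call this child {\it deviant}.

Consider the path from $(u,v)$ to a terminal node $(u',v')$ at $(i',j')$. It passes at most $j'-j$ nodes with two children, as each of them increases the second coordinate of the position. By (P2), applied to any label in $X(u',v')$, it enters at most $\varepsilon(i'-i)+2b$ deviant children. Now let $0<z\le1$, and walk down from $(u,v)$ at random, taking the deviant child with probability $z/(1+z)$ whenever there is a choice. The walk ends at $(u',v')$ with probability at least
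$$z^{\varepsilon(i'-i)+2b}(1+z)^{-(j'-j)}.$$
These events are disjoint for different terminal nodes, so the number of terminal nodes at $(i',j')$ is at most the reciprocal of this quantity.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $3\le k\le K-2$, and let $(i',j')$ be an exit.
\begin{enumerate}[{\rm (i)}]
\item If $j'=3N-d$ with $d>0$, then $i'=13N$, $(0,d)\in\Omega$, and $m_k(i',j')\le2^d\,m_{k+1}(0,d)$.
\item If $j'=3N+d$ with $d\ge0$, then $i'<13N-1.6d+3$, $(d,0)\in\Omega$, and $m_k(i',j')\le2^{13b}\,m_{k+1}(d,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $5i'+8j'<89N$, which forces $i'=13N$. Since $d\le3N$, the point $(0,d)$ is in $\Omega$. Using (\ref{eq:double}) $d$ times and then (\ref{eq:shift}),
$$m_k(13N,3N-d)\le2^d\,m_k(13N+d,3N)=2^d\,m_{k+1}(0,d).$$

In (ii), the definition of an exit gives $65N\le5i'+8d<65N+13$ and $d\le65N/8$. The first two assertions follow. Let $(u',v')$ have position $(i',j')$ in stage $k$. By (P1), its vertex in the leading tree determines the first $5b\lfloor i'/(13b)\rfloor$ letters of $e_k$. Its other vertex contains the first $d$ letters of $L_{k+1}$. As $c_{k+1}$ begins with $\rev(e_k)$, these determine the last $8b\lfloor d/(13b)\rfloor$ letters of $e_k$. The two numbers add up to at least
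$$\frac{5i'+8d}{13}-13b\ge5N-13b,$$
so at most $13b$ letters of $e_k$ are undetermined. As before, $c_k$ is constant on $X(u',v')$. Therefore $L_k$ takes at most $2^{13b}$ values on $X(u',v')$, and this set is covered by the sets $X(u'',v'')$ of at most $2^{13b}$ pairs with position $(13N,3N+d)$. Now apply (\ref{eq:cover}) and (\ref{eq:shift}).
\end{proof}

\begin{theorem}\label{thm:construction}
The trees $\cS$ and $\cT$ of Section~\ref{sec:construction}, which have $2^{8NK}$ leaves, satisfy
$$\log\mast(\cS,\cT)\le K(2.8613N+2\log N+18b+9)+38N.$$
\end{theorem}

\begin{proof}
Define three affine functions $\ell_r$ and three numbers $z_r$ as follows.
\begin{center}
\begin{tabular}{c|l|c|c|c}
$r$ & $\ell_r(i,j)$ & $z_r$ & $\varepsilon\log(1/z_r)$ & $\log(1+z_r)$\\ \hline
$1$ & $0.1376i+0.3575j$ & $0.281$ & $0.13753\ldots$ & $0.35727\ldots$\\
$2$ & $0.0518i+0.6960j+0.096N$ & $0.620$ & $0.05179\ldots$ & $0.69599\ldots$\\
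$3$ & $0.1574i+0.3034j$ & $0.234$ & $0.15736\ldots$ & $0.30334\ldots$
\end{tabular}
\end{center}
In each row, the last two entries are at most the coefficients of $i$ and $j$, respectively, and $z_r^{-2}<2^5$. So, for $i'\ge i$ and $j'\ge j$,
\begin{equation}\label{eq:count}
z_r^{-\varepsilon(i'-i)-2b}(1+z_r)^{j'-j}\le2^{5b+\ell_r(i',j')-\ell_r(i,j)}.
\end{equation}
Let $\ell=\min\{\ell_1,\ell_2,\ell_3\}$ and, for $3\le k\le K-1$, let
$$\mu_k=\max_{(i,j)\in\Omega}2^{\ell(i,j)}m_k(i,j).$$
We claim that, for $3\le k\le K-2$ and each exit $(i',j')$, there is an $r$ such that
\begin{equation}\label{eq:claim}
2^{\ell_r(i',j')}m_k(i',j')\le2^{2.8613N+13b+1}\mu_{k+1}.
\end{equation}

In Case (i) of Lemma~\ref{lem:exit}, we have $m_k(i',j')\le2^{d-\ell(0,d)}\mu_{k+1}$, where $\ell(0,d)=0.3034d$ and $d\le3N$. We can take $r=2$, since
$$\ell_2(13N,3N-d)+d-0.3034d=2.8574N+0.0006d<2.8613N.$$
In Case (ii), we have $m_k(i',j')\le2^{13b-\ell(d,0)}\mu_{k+1}$, and $\ell_r(i',j')\le\ell_r(13N-1.6d,3N+d)+1$ for every $r$. Here $\ell(d,0)$ is either $0.1376d$ or $0.0518d+0.096N$. We can take $r=1$ or $r=3$, respectively, since
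\begin{align*}
\ell_1(13N-1.6d,3N+d)-0.1376d&=2.8613N-0.00026d,\\
\ell_3(13N-1.6d,3N+d)-0.0518d-0.096N&=2.8604N-0.00024d.
\end{align*}
This proves (\ref{eq:claim}).

In each term of the sum in Lemma~\ref{lem:unfold}, take $z=z_r$ with $r$ as in (\ref{eq:claim}). By (\ref{eq:count}) and $\ell_r(i,j)\ge\ell(i,j)$, the term is at most $2^{2.8613N+18b+1-\ell(i,j)}\mu_{k+1}$. There are at most $200N^2$ terms, and so
$$\log\mu_k\le\log\mu_{k+1}+2.8613N+2\log N+18b+9\qquad(3\le k\le K-2).$$

It remains to account for the first two and the last two stages. In both trees, stage $K-1$ starts $16N$ levels above the leaves. As $\ell\le\ell_1\le6N$ on $\Omega$, this gives $\mu_{K-1}\le2^{22N}$. In both trees, stage $3$ starts at depth $16N$, so (\ref{eq:double}) gives $\mast(\cS,\cT)\le2^{16N}m_3(0,0)\le2^{16N}\mu_3$. Combining these inequalities proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
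By Lemma~\ref{lem:limit} and Theorem~\ref{thm:construction},
$$\beta\le\frac{2.8613}{8}+\frac{2\log N+18b+9}{8N}+\frac{38}{8K}$$
for every positive multiple $N$ of $8b$ and every even $K\ge4$. Letting $N$ and $K$ tend to infinity with $b$ fixed gives $\beta\le0.3576625<0.358$. Since $M(n)=n^{\beta+o(1)}$, we have $M(n)<n^{0.358}$ for all sufficiently large powers of two $n$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The lower bounds in~\cite{martin} and~\cite{bordewich} are proved by induction, using a power of the number of common labels of two subtrees, discounted exponentially by their heights. We use a quantity of the same form. Those proofs look at one application of (\ref{eq:rec}) at a time. We gain by also following the pair with most common labels for up to two more levels in one tree, while staying in place in the other.

\begin{lowerrestated}
All balanced phylogenetic $X$-trees $\cS$ and $\cT$ with $|X|=n$ satisfy $\mast(\cS,\cT)\ge n^{0.271}$.
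\end{lowerrestated}

We first isolate the numerical part of the proof. Put $q=1.172$, so that $q^2=1.373584$, and let
$$g(x)=(1-\sqrt x)^2\qquad(0\le x\le1).$$
The function $g$ is decreasing, strictly convex, and its own inverse. For $x,y\in[0,1]$, the inequality $\sqrt x+\sqrt y\le1$ is equivalent to $y\le g(x)$. For $x,y>0$ and $x',y'\in(0,1]$, write $(x,y)\to(x',y')$ if
$$qx\ge x'+g(y')\qquad\text{and}\qquad qy\ge y'+g(x').$$
For $k\in\{1,2\}$, let $R_k$ be the set of triples $(x,y,t)$, with $t\ge0$, for which some chain of $k$ arrows leads from $(x,y)$ to a point with second coordinate at least $t^2$. As $g$ and $t\mapsto t^2$ are convex, $R_k$ is convex. It is also closed under increasing $x$ or $y$.

\begin{lemma}\label{lem:numeric}
Let $A,B,C,D\in[0,1]$, with $A$ the largest. Suppose that
$$A+B+C+D>q^2,\qquad A+B\le q,\qquad A+C\le q,\qquad D\le g(A),\qquad C\le g(B).$$
Then there are $k\in\{1,2\}$ and $t,t'$ such that $(A,B,t),(A,C,t')\in R_k$ and $t+t'>1$.
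\end{lemma}

\begin{proof}
We first show that $A>0.86$. Suppose not. The function $G(x)=x+g(x)$ is convex and increasing on $[1/4,1]$, with $G(1/4)=1/2$. Let $E=\max\{B,C,1/4\}$. Then $B+C\le G(E)$, $1/4\le E\le A\le0.86$, and $A+E\le q=0.86+0.312$. Hence
$$A+B+C+D\le G(A)+G(E)\le G(0.86)+G(0.312)=1.3721\ldots<q^2.$$
The second inequality holds by monotonicity if $E\le0.312$, and by $G(A)\le G(q-E)$ and convexity otherwise. This is a contradiction, so $A>0.86$.

The hypotheses also give
\begin{equation}\label{eq:BC}
\min\{B,C\}>\varphi(A)\qquad\text{and}\qquad B+C>\psi(A),
\end{equation}
where $\varphi(x)=q^2-q-g(x)$ and $\psi(x)=q^2-x-g(x)$. Both functions are concave, and $\varphi$ is increasing.

Let $P_k$ be the set of triples $(x,y_1,y_2)$ such that $(x,y_1,t),(x,y_2,t')\in R_k$ for some $t,t'$ with $t+t'>1$. This set is convex, symmetric in $y_1$ and $y_2$, and closed under increasing any coordinate. We must show that $(A,B,C)\in P_1\cup P_2$. Using $g(t^2)=(1-t)^2$, each of the following arrows is checked by exact decimal arithmetic:
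\begin{align*}
(0.86,\,0.300)&\to(0.88^2,\,0.56^2),\\
(0.86,\,0.196)&\to(0.838^2,\,0.45^2),\\
(0.92,\,0.250)&\to(0.92^2,\,0.535^2)\to(0.88^2,\,0.56^2),\\
(0.92,\,0.199)&\to(0.89^2,\,0.47^2)\to(0.79^2,\,0.46^2),\\
(0.97,\,0.200)&\to(0.93^2,\,0.479^2)\to(0.872^2,\,0.502^2).
\end{align*}
The sums $0.56+0.45$, $0.535+0.47$, $0.56+0.46$, and $0.502+0.502$ all exceed $1$. This gives the second column of the following table.
\begin{center}
\begin{tabular}{l|c|c|c}
$(x,y_1,y_2)$ & lies in & $\varphi(x)$ & $\psi(x)$\\ \hline
$(0.86,\,0.300,\,0.196)$ & $P_1$ & $0.1963\ldots$ & $0.5083\ldots$\\
$(0.92,\,0.250,\,0.199)$ & $P_1\cap P_2$ & $0.1999\ldots$ & $0.4519\ldots$\\
$(0.97,\,0.200,\,0.200)$ & $P_2$ & $0.2013\ldots$ & $0.4033\ldots$
\end{tabular}
\end{center}

If $A\ge0.97$, then $B,C>0.2$ by (\ref{eq:BC}), and so $(A,B,C)\in P_2$. Otherwise, a convex combination of two consecutive rows is a point $(A,y_1,y_2)\in P_k$ for some $k$. Each row satisfies $y_2\le y_1$, $y_2\le\varphi(x)$, and $y_1+y_2\le\psi(x)$. By concavity, so does this point. Thus (\ref{eq:BC}) gives $\min\{B,C\}\ge y_2$ and $B+C\ge y_1+y_2$. It follows that $(B,C)$ is coordinatewise at least some point of the segment joining $(y_1,y_2)$ to $(y_2,y_1)$. Hence $(A,B,C)\in P_k$.
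\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=2^h$ and, for each pair $(u,v)$, put
$$W(u,v)=|X(u,v)|\,q^{|u|+|v|-2h}.$$
If $u$ is not a leaf, then $W(u0,v)+W(u1,v)=qW(u,v)$, and similarly for $v$. We prove that every pair satisfies
\begin{equation}\label{eq:W}
W(u,v)\le f(u,v)^2.
\end{equation}
At the pair of roots, this gives $\mast(\cS,\cT)\ge n^{1/2-\log q}$, which suffices as $1/2-\log q=0.27102\ldots$.

Suppose that (\ref{eq:W}) fails, and choose a pair $(u,v)$ violating it with $|u|+|v|$ as large as possible. Neither $u$ nor $v$ is a leaf, for otherwise $f(u,v)=|X(u,v)|\in\{0,1\}$ and (\ref{eq:W}) holds. Let $F=f(u,v)$, which is positive, and write $w=W/F^2$. Every pair $(u',v')\ne(u,v)$ in which $u'$ begins with $u$ and $v'$ begins with $v$ satisfies
\begin{equation}\label{eq:ind}
\sqrt{w(u',v')}\le f(u',v')/F\le1.
\end{equation}
Put
$$A=w(u0,v0),\qquad B=w(u0,v1),\qquad C=w(u1,v0),\qquad D=w(u1,v1),$$
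where the children are named so that $A$ is the largest. Then $A+B+C+D=q^2w(u,v)>q^2$. By (\ref{eq:ind}), we have $A+B=qw(u0,v)\le q$ and $A+C=qw(u,v0)\le q$. By (\ref{eq:rec}) and (\ref{eq:ind}), we have $D\le g(A)$ and $C\le g(B)$. So Lemma~\ref{lem:numeric} applies. Let $k$, $t$, and $t'$ be as in its conclusion.

The next claim says that each arrow can be followed by moving down one level of $\cS$.

\medskip\noindent{\it Claim. Let $u'$ begin with $u0$, and suppose that $w(u',v0)\ge x$, $w(u',v1)\ge y$, and $(x,y)\to(x',y')$. Then $u'$ has a child $u^+$ with $w(u^+,v0)\ge x'$ and $w(u^+,v1)\ge y'$.}\medskip

Since $x,y>0$, there are at least two labels below $u'$, so $u'$ is not a leaf. Name its children $u^+$ and $u^-$, put $x^\pm=w(u^\pm,v0)$ and $y^\pm=w(u^\pm,v1)$, and choose the names so that $y^+\ge y^-$. Then $x^++x^-\ge qx$ and $y^++y^-\ge qy$. Applying (\ref{eq:rec}) at $(u',v)$, together with (\ref{eq:ind}), gives
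$$x^+\le g(y^-)\qquad\text{and}\qquad x^-\le g(y^+).$$
Suppose that $y^+<y'$, and put $y^*=y'+g(x')-y^+$. As $y^++y^-\ge qy\ge y'+g(x')$, we have
$$g(x')<y^*\le y^-\le y^+<y'.$$
The numbers $y^*$ and $y^+$ have the same sum as $g(x')$ and $y'$. Since $g$ is decreasing and strictly convex,
$$qx\le g(y^-)+g(y^+)\le g(y^*)+g(y^+)<g(g(x'))+g(y')=x'+g(y')\le qx,$$
which is impossible. Hence $y^+\ge y'$, and then $x^+\ge qx-g(y^+)\ge qx-g(y')\ge x'$. This proves the claim.

Since $(A,B,t)\in R_k$, applying the claim $k$ times from $u0$ yields a descendant $u''$ of $u0$ with $w(u'',v1)\ge t^2$. By (\ref{eq:ind}), $f(u0,v1)\ge f(u'',v1)\ge tF$. Since $(A,C,t')\in R_k$, the same argument with the two trees interchanged gives $f(u1,v0)\ge t'F$. Now (\ref{eq:rec}) gives
$$F\ge f(u0,v1)+f(u1,v0)\ge(t+t')F>F.$$
This contradiction establishes (\ref{eq:W}), and with it the theorem.
\end{proof}

\end{document}
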